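\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Ultraspherical polynomials in the oscillatory region]
{A short proof of Krasikov's approximation of ultraspherical polynomials
in the oscillatory region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $k\ge 2$ and $\alpha\ge-(2k+1)/4$, Krasikov approximated the suitably
weighted polynomial $P_k^{(\alpha,\alpha)}(x)$ by a cosine in the oscillatory
region, with an elementary bound on the error. We give a short, self-contained
proof of this theorem, with smaller constants in two of its three cases. The
main simplification is to keep only the positive part of the perturbation in
Sonin's function and to leave the negative part to Gronwall's inequality.
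\end{abstract}

\maketitle

\noindent
{\bf Keywords:} ultraspherical polynomials, uniform approximation,
WKB method, Sonin's function

\section{Introduction}

We take the ultraspherical polynomials in the Jacobi normalization,
\begin{equation}\label{defp}
P_k^{(\alpha,\alpha)}(x)=2^{-k}\sum_{j=0}^k
\binom{k+\alpha}{k-j}\binom{k+\alpha}{j}(x-1)^j(x+1)^{k-j},
\end{equation}
which defines them for every real $\alpha$; see \cite[\S 4.3]{szego}.
Their asymptotics for fixed $\alpha$ are classical \cite{szego}, and computable
error bounds for large degree expansions can be found in \cite{HLWW}. Among the
results that are uniform in both the degree and the parameter we mention the
upper bounds of \cite{BL}, and the explicit WKB estimates for associated
Legendre polynomials in \cite{greil}. Our subject is the uniform approximation
due to Krasikov \cite[Theorem 1]{kras}, which includes values $\alpha\le-1$
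and reaches the turning point. We know of no proof of it besides the original
one.

Throughout, $k\ge2$ and $\alpha\ge-(2k+1)/4$. As in \cite{kras}, put
\[
u=(k+\alpha)(k+\alpha+1),\qquad q=\frac{\alpha^2-1}{u}.
\]
Then $u>1$ and $(1-q)u=k^2+k+1+(2k+1)\alpha\ge 3/4$, so $q<1$. The Jacobi
differential equation is a polynomial identity in $\alpha$, and its normal form
\cite[\S 4.24]{szego} is
\begin{equation}\label{ode}
y''+b^2y=0,\qquad y=(1-x^2)^{(\alpha+1)/2}P_k^{(\alpha,\alpha)}(x),\qquad
b=\frac{\sqrt{(1-q-x^2)u}}{1-x^2}.
\end{equation}
The function to be approximated is $g(x)=\sqrt{b(x)}\,y(x)$.

\begin{theorem}\label{main}
Let $k\ge2$ be even, let $\alpha\ge-(2k+1)/4$, and assume one of the following:
\begin{enumerate}
\item[(i)] $|\alpha|<\sqrt{7/6}$ and $0\le x\le\sqrt{1-1/u}$;
\item[(ii)] $|\alpha|\ge\sqrt{7/6}$ and $0\le x\le\sqrt{1-q}$.
\end{enumerate}
Then $g(x)=g(0)\big(\cos\mathcal B(x)+r(x)\big)$, where
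\begin{equation}\label{g0}
g(0)=\Big(-\frac14\Big)^{k/2}\binom{k+\alpha}{k/2}
\big(k^2+2k\alpha+k+\alpha+1\big)^{1/4},
\end{equation}
\begin{equation}\label{phase}
\frac{\mathcal B(x)}{\sqrt u}=\arccos\sqrt{\frac{1-q-x^2}{1-q}}+
\begin{cases}
-\sqrt q\,\arccos\sqrt{\dfrac{1-q-x^2}{(1-q)(1-x^2)}}\,, & q\ge0,\\[3ex]
\sqrt{-q}\,\arccosh\sqrt{\dfrac{1-q-x^2}{(1-q)(1-x^2)}}\,, & q<0.
\end{cases}
\end{equation}
The error satisfies $r(0)=0$ and, for $x>0$,
\begin{equation}\label{error}
|r(x)|<
\begin{cases}
\dfrac{2.2\,x}{\sqrt{(1-x^2)u}}\,, & q<0,\\[3ex]
\dfrac{1.6\,(1-x^2)x}{(1-q-x^2)^{3/2}\sqrt u}\,, & 0\le q<\frac12,\\[3ex]
\dfrac{(1+q)x}{4(1-q-x^2)^{3/2}\sqrt u}\,, & \frac12\le q<1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Krasikov's statement has $2.72$ in place of $2.2$ and $2/(1-q)$ in place of
$1.6$, so it follows from Theorem \ref{main}. At $x=0$ both sides of
\eqref{error} vanish, here as in \cite{kras}. At $x=\sqrt{1-q}$ the right hand
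side is read as $+\infty$.
\end{remark}

\begin{remark}
A Liouville transformation turns \eqref{ode} into $w''+(1+\varepsilon)w=0$.
The general WKB estimate \cite[Ch.~6]{olver} is exponential in
$\int|\varepsilon|$, an integral which blows up at the turning point. To get a
linear estimate one needs a separate bound on $|w|$, and we follow
\cite{krasbes,kras} in seeking it from a Sonin function. In \cite{kras} this
function is $w^2+w'^2/(1+\varepsilon)$. Its use requires proving that
$1+\varepsilon>0$, locating its maximum by means of $b'''$, and estimating that
maximum in three ranges of $\alpha$.

We replace the denominator by $1+\max(\varepsilon,0)$, and all three tasks
disappear. We also write the numerator of $\varepsilon$ as a sum of simple
terms, see \eqref{eps}, rather than as a sextic. Its sign and size can then be
read off, and for $q\ge0$ only quadratic polynomials have to be integrated.
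\end{remark}

\section{The main term}

The endpoints $x=0$ and $x=\sqrt{1-q}$ need no estimate. In case (i) we have
$q<1/u$, and in case (ii) we have $q>0$. We may therefore work on the interval
$0\le x<\min(1,\sqrt{1-q})$, where we set
\[
W=1-x^2,\qquad D=W-q,\qquad t=\frac{x}{\sqrt D}.
\]
The variable $t$, which also appears in \cite{kras}, satisfies
\begin{equation}\label{t}
\frac{dt}{dx}=\frac{1-q}{D^{3/2}},\qquad 1+t^2=\frac{1-q}{D},\qquad
1+qt^2=\frac{(1-q)W}{D}.
\end{equation}

\begin{lemma}\label{liouville}
The value $g(0)$ is given by \eqref{g0} and is not zero, and
$\mathcal B(x)=\int_0^xb$. As a function of $s=\mathcal B(x)$, the ratio
$w=g(x)/g(0)$ satisfies
\begin{equation}\label{weq}
w''+(1+\varepsilon)w=0,\qquad w(0)=1,\quad w'(0)=0,
\end{equation}
where
\begin{equation}\label{eps}
\varepsilon=\frac{WH}{4uD^2},\qquad H=5qt^2+\frac{4q}{W}-2-x^2.
\end{equation}
\end{lemma}

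\begin{proof}
By \eqref{defp}, $2^kP_k^{(\alpha,\alpha)}(0)$ is the coefficient of $z^k$ in
$(1-z)^{k+\alpha}(1+z)^{k+\alpha}=(1-z^2)^{k+\alpha}$. Together with
$b(0)^2=(1-q)u$ this gives \eqref{g0}. The binomial coefficient there is
positive because $k/2+\alpha+1>0$. Since $g$ is even, $w'(0)=0$.

Next, by \eqref{t},
\[
b\,dx=\sqrt u\Big(\frac1{\sqrt D}-\frac{q}{W\sqrt D}\Big)dx
=\sqrt u\Big(\frac1{1+t^2}-\frac q{1+qt^2}\Big)dt .
\]
The first term in the last bracket integrates to $\arccos(1+t^2)^{-1/2}$. The
integral of $q/(1+qt^2)$ is $\sqrt q\,\arccos(1+qt^2)^{-1/2}$ if $q\ge0$, and
$-\sqrt{-q}\,\arccosh(1+qt^2)^{-1/2}$ if $q<0$. By \eqref{t} this is
\eqref{phase}.

Finally, let $f=b^{-1/2}$, so that $g=y/f$ and $d/ds=f^2\,d/dx$. With primes
denoting derivatives in $x$,
\[
\frac{dg}{ds}=fy'-f'y,\qquad
\frac{d^2g}{ds^2}=f^2(fy''-f''y)=-\Big(1+\frac{f''}{b^2f}\Big)g .
\]
Thus \eqref{weq} holds with $\varepsilon=f''/(b^2f)$. From
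$f'/f=x/(2D)-x/W$ we get
\[
\frac{f''}{f}=\frac1{2D}+\frac{5x^2}{4D^2}-\frac{x^2}{DW}-\frac1{W^2}.
\]
As $W/D=1+q/D$ and $D/W=1-q/W$, it follows that
\[
4WD\,\frac{f''}f=2W+5x^2\Big(1+\frac qD\Big)-4x^2-4\Big(1-\frac qW\Big)=H .
\]
Dividing by $4WDb^2=4uD^2/W$ yields \eqref{eps}.
\end{proof}

\section{The error term}

Write $\varepsilon^\pm=\max(\pm\varepsilon,0)$. The next lemma combines Sonin's
argument \cite[\S 7.31]{szego} with Gronwall's inequality. Boundedness of
solutions for a coefficient that is monotone up to an integrable term is
classical; see the account of Opial's theorem in \cite{manfrin}. We need a
version with an explicit constant.

\begin{lemma}\label{energy}
Let $w$ satisfy \eqref{weq} on $[0,L]$, where $\varepsilon$ is any $C^1$
function such that $\varepsilon^+$ is nondecreasing. Then
\[
|w(L)-\cos L|\le Ve^{N/2},\qquad
V=\int_0^L|\varepsilon|\,ds,\quad N=\int_0^L\varepsilon^-\,ds .
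\]
\end{lemma}

\begin{proof}
The function
\[
S=w^2+\frac{w'^2}{1+\varepsilon^+}
\]
is continuous, and $S(0)=1$. By assumption there is $s_0\in[0,L]$ such that
$\varepsilon\le0$ on $(0,s_0)$, while $\varepsilon>0$ and $\varepsilon'\ge0$ on
$(s_0,L)$. On these two intervals \eqref{weq} gives, respectively,
\[
S'=-2\varepsilon ww'\le\varepsilon^-S,\qquad
S'=-\frac{\varepsilon'w'^2}{(1+\varepsilon)^2}\le0 .
\]
Hence $w^2\le S\le e^N$ on $[0,L]$. Now insert this bound in the variation of
constants formula
\[
w(L)-\cos L=-\int_0^L\sin(L-s)\,\varepsilon(s)w(s)\,ds .\qedhere
\]
\end{proof}

We return to the function $\varepsilon$ of \eqref{eps}. The upper bound in part
(a) below is equivalent to an inequality stated in \cite{kras}.

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(a)] If $q<0$, then $0<-H\le\dfrac{24D}{5W}$.
\item[(b)] If $q\ge0$, then $\varepsilon^+$ is nondecreasing and
\begin{equation}\label{twosided}
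5qt^2-3(1-q)\le H\le5qt^2+1+q .
\end{equation}
\item[(c)] If $q\ge\frac12$, then $H\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $H<0$. With $\rho=W/D\in(0,1)$ we have
\[
-H=5x^2(1-\rho)+4\Big(\frac1\rho-1\Big)+2+x^2
\le4-5\rho+\frac4\rho\le\frac{24}{5\rho},
\]
using $x^2\le1$ and then $4\le5\rho+4/(5\rho)$.

(b) In the product
\[
\varepsilon=\frac{2+x^2}{4uD}\cdot\Big(1+\frac qD\Big)\cdot
\Big(\frac{5q}{D}\,\frac{x^2}{2+x^2}+\frac{4q}{2-x^2-x^4}-1\Big)
\]
all three factors are nondecreasing in $x$, and the first two are positive.
So $\varepsilon^+$ is nondecreasing. Since $q/W=q+qx^2/W$ and $0\le q<W$, we
have $q\le q/W\le q+x^2$. Therefore
\[
4q-2-x^2\le H-5qt^2\le4q-2+3x^2,
\]
and \eqref{twosided} follows from $x^2\le1-q$.

(c) Here $4q/W\ge2/(1-x^2)\ge2+x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{error} remains. By Lemma \ref{bounds}, $\varepsilon^+$ is
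nondecreasing for every $q$ (it vanishes if $q<0$). So Lemma \ref{energy} with
$L=\mathcal B(x)$ gives $|r(x)|\le Ve^{N/2}$. To estimate $V$ and $N$ we use
\[
\varepsilon\,ds=\frac{H\,dx}{4\sqrt u\,D^{3/2}}=\frac{H\,dt}{4(1-q)\sqrt u},
\]
which follows from \eqref{t} and \eqref{eps}.

\smallskip\noindent
{\it Case $q<0$.} Then $|\alpha|<1$, so (i) holds and $uW\ge1$. By
Lemma \ref{bounds}(a) and $D>W$,
\[
N=V\le\frac6{5\sqrt u}\int_0^x\frac{dz}{(1-z^2)^{3/2}}
=\frac{6x}{5\sqrt{uW}}\le\frac65 .
\]
The first bound in \eqref{error} follows, since $\frac65e^{3/5}<2.2$.

\smallskip\noindent
{\it Case $0\le q<\frac12$.} By \eqref{twosided}, $|H|\le3(1+3qt^2)$, whence
\[
V\le\frac{3t(1+qt^2)}{4(1-q)\sqrt u}=\frac{3Wx}{4\sqrt u\,D^{3/2}} .
\]
At every point of $[0,x]$ where $H<0$ we have $t<2\sqrt u$. Indeed, in case (i)
we have $uD=uW-(\alpha^2-1)>5/6$, so $t^2\le1/D<6u/5$. In case (ii) we have
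$qu\ge1/6$, and \eqref{twosided} forces $t^2<3/(5q)\le18u/5$. Since
$-H\le3(1-q)$, this gives
\[
N\le\frac3{4\sqrt u}\cdot2\sqrt u=\frac32 .
\]
The second bound follows, since $\frac34e^{3/4}<1.6$.

\smallskip\noindent
{\it Case $\frac12\le q<1$.} By Lemma \ref{bounds}(c), $N=0$. By
\eqref{twosided} and $5q/3<1+q$,
\[
|r(x)|\le V\le\frac{(1+q)t+\frac53qt^3}{4(1-q)\sqrt u}
<\frac{(1+q)\,t(1+t^2)}{4(1-q)\sqrt u}=\frac{(1+q)x}{4\sqrt u\,D^{3/2}} .
\qedhere
\]
\end{proof}

\begin{remark}
The same proof covers odd $k\ge3$. The formula
\[
\frac{d}{dx}P_k^{(\alpha,\alpha)}(x)
=\frac{k+2\alpha+1}{2}\,P_{k-1}^{(\alpha+1,\alpha+1)}(x)
\]
of \cite[\S 4.21]{szego} and Lemma \ref{liouville} show that $g'(0)\ne0$. The
function $w=b(0)g(x)/g'(0)$ satisfies the differential equation in \eqref{weq},
with $w(0)=0$ and $w'(0)=1$. Then $S(0)\le1$, so Lemma \ref{energy} holds with
the sine in place of the cosine. Under (i) or (ii) we obtain
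\[
g(x)=\frac{g'(0)}{b(0)}\big(\sin\mathcal B(x)+r(x)\big),
\]
with the same bounds \eqref{error}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BL}
Q.-F. Bai and Y.-T. Li, \emph{The Erd\'elyi--Magnus--Nevai and Krasikov
conjectures for Jacobi polynomials}, arXiv:2608.30304.

\bibitem{greil}
J. E. Greilhuber, \emph{Quadratic cones on which few harmonic functions
vanish}, arXiv:2407.07039.

\bibitem{HLWW}
X.-M. Huang, Y. Lin, X.-S. Wang and R. Wong, \emph{Error bounds for the
asymptotic expansions of the Jacobi polynomials}, arXiv:2508.04520.

\bibitem{krasbes}
I. Krasikov, \emph{Some asymptotics for the Bessel functions with an explicit
error term}, arXiv:1107.2007.

\bibitem{kras}
I. Krasikov, \emph{On approximation of ultraspherical polynomials in the
oscillatory region}, J. Approx. Theory 222 (2017), 143--156. Our references are
to the arXiv version of August 2016.

\bibitem{manfrin}
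R. Manfrin, \emph{A note on linear perturbations of oscillatory second order
differential equations}, Arch. Math. (Brno) 46 (2010), 105--118.

\bibitem{olver}
F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press,
New York, 1974.

\bibitem{szego}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq.
Publ. 23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
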